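\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\pt}{\mathsf{pt}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}

\title{Sublinear Time Low-Rank Approximation of Toeplitz Matrices\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that sublinear time low-rank approximation of positive semidefinite (PSD) Toeplitz matrices has no curse of dimensionality. Let $T$ be an $N\times N$ PSD multilevel Toeplitz matrix with entries bounded by $1$, with \emph{any} number of levels, and with side lengths that are powers of two. Given entry queries to $T+E$ for an arbitrary matrix $E$, our algorithm runs in time $\poly(k,\log(N/\delta),1/\eps)$ and provides row access to the factors of a matrix $\wt T$ of rank at most $2k$ with
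\[
\|T-\wt T\|_F\le(1+\eps)\|T-T_k\|_F+O(1/\eps)\cdot\|E\|_F+\delta .
\]
Here $T_k$ is the best rank-$k$ approximation of $T$. The algorithm also estimates the top $k$ eigenvalues. The polynomial does not depend on the number of levels, which may be as large as $\log_2N$. Polylogarithmic time was previously achieved for one level by Musco and Sheth (SODA 2024), with a constant approximation factor and a Toeplitz output. Our output need not be Toeplitz.

The Fourier decomposition behind the one-level algorithms fails with two or more levels, and we use no Fourier analysis. Our main tool is a dimension-free delocalization inequality: a principal submatrix of $T$ on a $\beta$ fraction of the rows has spectral norm at most $9\beta^{1/10}\|T\|_F$. We extend this inequality to the residual left after any subspace is projected out. The extension tells an adaptive algorithm where to sample next.
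\end{abstract}

\section{Introduction}

A matrix $T$ indexed by the grid $[n_1]\times\dots\times[n_D]$ is \emph{$D$-level Toeplitz} if $T(x,y)$ depends only on $x-y$. It has $N=n_1\cdots n_D$ rows, and $D=1$ gives the ordinary Toeplitz matrices. PSD matrices of this form include the covariance matrices of stationary random fields and the matrices of shift-invariant kernels on grids. Their low-rank approximations give truncated Karhunen--Lo\`eve expansions and are used in multidimensional spectral estimation \cite{WN26,YXS16}.

The fast Fourier transform and a Krylov method give a low-rank approximation in time nearly linear in $N$ when $D$ is fixed; see e.g.\ \cite{WN26}. Time nearly linear in $N$ is in fact possible for every PSD matrix \cite{MW17,BCW20}. However, $N$ is exponential in $D$, so these algorithms are limited to a few dimensions.

\subsection{Sublinear time algorithms for Toeplitz matrices.}

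Much faster algorithms exist for $D=1$. Following the sublinear query results of Eldar et al.\ \cite{ELMM20} and Kapralov et al.\ \cite{KLM23}, Musco and Sheth \cite{MS24} gave an algorithm that reads a PSD Toeplitz matrix through arbitrary noise $E$ and runs in time $\poly(k,\log(N/\delta))$. It returns a Toeplitz matrix $\wt T$ of rank $\poly(k,\log(N/\delta))$ with\footnote{We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$.}
\begin{equation}\label{eq:ms}
\|T-\wt T\|_F\lesssim\max\{\|E\|_F,\|T-T_k\|_F\}+\delta\|T\|_F .
\end{equation}

These works rest on the Vandermonde decomposition, which writes $T$ as a positive combination of pure frequencies. For $D\ge2$ such a decomposition need not exist \cite{Rud63}. It is guaranteed when the rank is exactly smaller than every side length \cite{YXS16}, but this says little about approximately low-rank matrices. In addition, the usual filters for sparse Fourier recovery cost a factor exponential in $D$ \cite{KVZ19}. We are not aware of an earlier polylogarithmic time algorithm with a guarantee like \eqref{eq:ms} for any $D\ge2$.

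\subsection{Our contributions.}

We give one algorithm for all $D$, with running time polynomial in $\log N$. Throughout, the side lengths are powers of two. By \emph{row access} to a matrix we mean a data structure that returns any requested row in polynomial time, possibly making further entry queries.

\begin{theorem}[Robust Low-Rank Approximation in Every Dimension]\label{thm:main}
Let $T\in\C^{N\times N}$ be a PSD multilevel Toeplitz matrix with diagonal entries at most $1$. Let $E\in\C^{N\times N}$ be arbitrary, $k\ge1$, and $\eps,\delta\in(0,1)$. There is an algorithm that, given entry queries to $T+E$, runs in time $\poly(k,\log(N/\delta),1/\eps)$ and returns row access to two matrices with at most $2k$ columns, $A_1$ and $A_2$. With probability at least $0.9$, $\wt T=A_1A_2^*$ satisfies
\[
\|T-\wt T\|_F\le(1+\eps)\|T-T_k\|_F+O(1/\eps)\cdot\|E\|_F+\delta .
\]
The polynomial and the hidden constant are independent of the number of levels.
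\end{theorem}

On the grid $[n]^D$ the running time is $\poly(k,D,\log n,\log(1/\delta),1/\eps)$. When $E=0$ we can read the diagonal and rescale, so no bound on the entries is needed and the additive term is at most $\delta\|T\|_F$. The same algorithm estimates the eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $T$.

\begin{theorem}[Eigenvalue Estimation]\label{thm:eig}
In the setting of Theorem \ref{thm:main}, and with the same time and success probability, one can compute numbers $\wh\lambda_1,\dots,\wh\lambda_k$ such that, for all $i\le k$,
\[
|\wh\lambda_i-\lambda_i|\le\eps\lambda_i+\eps\|T-T_k\|_F+O(1/\eps)\cdot\|E\|_F+\delta .
\]
\end{theorem}

Both results come from a structural inequality and its extension to residuals (Theorem \ref{thm:residual}). Let $I_X$ be the diagonal projector onto a set $X$ of indices.

\begin{theorem}[Dimension-Free Delocalization]\label{thm:deloc}
For every PSD multilevel Toeplitz matrix $T$ and every set $X$ of indices,
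\[
\|I_XTI_X\|_2\le9\,(|X|/N)^{1/10}\,\|T\|_F .
\]
\end{theorem}

Thus an eigenvector whose eigenvalue is comparable to $\|T\|_F$ cannot be concentrated on a small set. The corresponding bound with $\tr T$ in place of $\|T\|_F$ is immediate, since the diagonal is constant, but $\tr T$ can be $\sqrt N$ times larger.

Positivity is necessary in Theorems \ref{thm:eig} and \ref{thm:deloc}. Take all side lengths equal to $2$, and let $x,x'$ be opposite corners of the grid. The matrix with ones at $(x,x')$ and $(x',x)$ and zeros elsewhere is symmetric, multilevel Toeplitz and of rank two. It violates Theorem \ref{thm:deloc} for large $N$, and for a random $x$ it takes $\Omega(N)$ queries to distinguish it from zero.

For $D=1$, Theorem \ref{thm:main} improves the approximation factor and the rank in \eqref{eq:ms}, but it does not subsume that result. The algorithm of \cite{MS24} allows any side length, and its output is explicit and Toeplitz. Our factors are evaluated through queries, like those of a Nystr\"om approximation. We do not know if a Toeplitz output is possible in the same time for large $D$. The exponents in our running time are large, and we have not tried to reduce them.

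\section{Technical overview}

Writing indices in binary turns $T$ into a matrix on the cube $\{\pm1\}^L$, where $L=\log_2N$. We keep only one consequence of the Toeplitz structure: if $x$ and $y$ agree in a bit, flipping that bit in both leaves $T(x,y)$ unchanged. This symmetry does not distinguish between levels, which is why $D$ never appears.

\subsection{Why eigenvectors cannot hide.}

Let $\Pi$ be the orthogonal projection onto the matrices with this symmetry. For a unit vector $u$ and any $W\succeq uu^*$, positivity and symmetry give
\[
u^*Tu\le\langle T,W\rangle=\langle T,\Pi W\rangle\le\|T\|_F\|\Pi W\|_F .
\]
So we look for a $W$ that $\Pi$ shrinks. View $|u|^2$ as a distribution, and let $\alpha_i(x)$ be the bias of bit $i$ given the earlier bits. If $u$ is supported on a small set, then $\|\alpha(x)\|$ is typically large. A one-bit computation shows that, in effect, $\Pi$ shrinks the $(x,y)$ entry of $uu^*$ by $\exp(-\|\alpha(x)+\alpha(y)\|^2/16)$. This gains nothing when the two biases cancel, as in the example of opposite corners. We therefore multiply $uu^*$ entrywise by $\exp(\langle\alpha(x),\alpha(y)\rangle/8)$. This increases the matrix in the Loewner order and removes the cross term.

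\subsection{From delocalization to relative error.}

Theorem \ref{thm:deloc} lets uniform sampling see eigenvalues comparable to $\|T\|_F$. Relative error also requires eigenvalues that are exponentially smaller. For intuition, their eigenvectors can resemble Hermite polynomials of high degree in an unknown linear form of $x$. The mass of such a vector lies on an exponentially small set that depends on $T$, so we sample adaptively.

\smallskip\noindent\textbf{Sampling the residual.}
Suppose we have found a subspace $V$, and let $S_V$ be the compression of $T$ to $V^\perp$. This residual is PSD, and it violates the symmetry only along directions obtained from $V$ by changing one bit. We run the argument above until the accumulated bias reaches a threshold. This shows that the large eigenvectors of $S_V$ are delocalized with respect to a noisy version of the leverage scores of those directions.

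\smallskip\noindent\textbf{Keeping the subspace small.}
To sample from this distribution we store $V$ as a tensor train. Transposing any set of bits of $T$ preserves its spectrum, and we deduce that its dominant part is close to a train of width $k^2\ln(N/\delta)$. In each round we sample the residual, add its large eigenvectors to $V$, and compress back to this width. Compression loses a polynomial factor, which we offset by sampling more accurately. Each round halves $\|S_V\|_F$, until it is within a polynomial factor of optimal.

\smallskip\noindent\textbf{The last step.}
We then sample the residual once more and do not compress. This gives an implicit subspace whose residual is negligible in spectral norm, and sampled regression on it yields the factor $1+\eps$.

\subsection{Other related work.}

The induction in Lemma \ref{lem:contract} follows the pattern of Bonami's proof of hypercontractivity \cite{Bon70}. Up to a change of basis, $\Pi$ is the projector of the quantum product test \cite{HM13}. Musco and Sheth \cite{MS24} also use positivity to show that mass cannot hide, by one application of Audenaert's norm compression inequality. Hypercontractivity for product kernels is studied in \cite{HOL22}; our matrices have no product structure. Partial transposition, used in Lemma \ref{lem:width}, is a standard way to detect entanglement \cite{Per96}.

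Tensor trains and their rounding algorithm are due to Oseledets \cite{Ose11}; see \cite{Kho11} for binary indexing, \cite{OT10} for cross approximation from entries, and \cite{MBM22} for sampling by leverage scores. Learning one coordinate at a time goes back to \cite{KM93}, and appears for matrix product states in \cite{CPF10}. Our regression lemmas are standard \cite{DKM06,Sar06}. Refining a sampling distribution across scales is used for kernel matrices in \cite{WZ20}, and implicit outputs appear in \cite{FKV04}.

For multilevel \emph{circulant} matrices the eigenvectors are known in advance, and the problem is a sparse Fourier transform. There the exponential dependence on $D$ was removed in \cite{KVZ19,BKM21}. Polylogarithmic time algorithms for one-level PSD Hankel matrices are given in \cite{KMS25}.

\section{Notation and preliminaries}

We count arithmetic operations and entry queries at unit cost, and we assume exact eigendecompositions of matrices of polynomial size.

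\subsection{General and linear algebraic notation.}

Index rows and columns by $\Omega=\{\pm1\}^L$, using the binary digits of all $D$ coordinates. Let $J_i$ be the permutation matrix that flips bit $i$, and let $O_{i,b}$ be the diagonal projector onto $\{x:x_i=b\}$. Define
\begin{equation}\label{eq:pi}
\Pi_iA=A-\tfrac12\sum_{b=\pm1}O_{i,b}(A-J_iAJ_i)O_{i,b}.
\end{equation}
When $x_i=y_i$, this averages the entry $(x,y)$ with the entry in which both bits are flipped. It leaves the other entries alone. The $\Pi_i$ are commuting orthogonal projections for the Frobenius inner product, and we write $\Pi_{\le j}=\Pi_1\cdots\Pi_j$. Flipping a common digit shifts $x$ and $y$ by the same amount, so $\Pi_iT=T$ for all $i$.

We set
\[
M=T+E,\qquad\tau_k=\|T-T_k\|_F,\qquad\tau=\tau_k+\|E\|_F+\delta .
\]
The algorithm does not know $\tau$. Note that $\|T\|_F\le\tr T\le N$.

Row $x$ of a matrix $A$ is $A_x$, and $A^+$ is the pseudoinverse. We use the same letter for a subspace and for a basis matrix of it, which is orthonormal unless stated otherwise. For a subspace $V$, let $P_V$ be its orthogonal projector and $P_V^\perp=I-P_V$. Its \emph{leverage scores} are $\ell_V(x)=\|P_Ve_x\|^2$, and its \emph{residual} is
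\[
S_V=P_V^\perp TP_V^\perp .
\]
Since $P_V^\perp T_kP_V^\perp\preceq S_V$ has rank at most $k$,
\begin{equation}\label{eq:opfrob}
\|S_V\|_F\le\sqrt k\,\|S_V\|_2+\tau_k .
\end{equation}

Let $\|A\|_{(K)}$ be the Euclidean norm of the $K$ largest singular values of $A$. This is a norm, it is monotone on PSD matrices, and it is at most $\min\{\|A\|_F,\sqrt K\|A\|_2\}$. We use Lidskii's theorem in the following form \cite[Chapter III]{Bha97}. For Hermitian $A$ and PSD $\Theta$, any $K$ of the numbers $\lambda_i(A+\Theta)-\lambda_i(A)$ form a vector of length at most $\|\Theta\|_{(K)}$. We also use, for $\gamma>0$,
\begin{equation}\label{eq:young}
\pm(AB^*+BA^*)\preceq\gamma AA^*+\gamma^{-1}BB^* .
\end{equation}

\subsection{Tensor train subspaces.}

A \emph{$j$-projector} is an orthogonal projector $Q$ acting on the first $j$ bits. We identify it with $Q\otimes I$, but its rank always means the rank of $Q$. The partial trace over the last $L-j$ bits is $\tr_{>j}$.

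\begin{definition}[Train]
A \emph{train of width $r$} is a sequence of subspaces $V^0=\C$ and $V^j\subseteq V^{j-1}\otimes\C^2$, for $j\le L$, each of dimension at most $r$. It represents $V=V^L\subseteq\C^\Omega$. We store an orthonormal basis of each $V^j$ in terms of that of $V^{j-1}\otimes\C^2$.
\end{definition}

Let $V[i]$ be the span of all vectors obtained from $V$ by applying a $2\times2$ matrix to bit $i$. It has a train of width $4r$, obtained by doing the same to $V^j$ for $j\ge i$. The sum of two trains is a train, and the widths add. The following operations are standard contractions from left to right \cite{Ose11,MBM22}.

\begin{fact}\label{fact:tt}
For trains of width $r$, each of the following takes time $\poly(L,r)$.
\begin{enumerate}
\item Computing a row of the basis matrix, or a train for $V+V'$ or $V[i]$.
\item For a unit vector $v\in V$, computing any marginal probability of the distribution $|v|^2$, possibly after independent random bit flips, and sampling from this distribution.
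\item Computing $B^*(\tr_{>j}FF^*)B$, where $F$ has at most $r$ columns, all in $V$, and $B$ is the basis of $(V')^{j-1}\otimes\C^2$.
\end{enumerate}
\end{fact}

\subsection{Row sampling.}

Let $\nu$ be a distribution on $\Omega$ with full support. A \emph{sampling matrix} $\Psi$ for $\nu$ has $m$ independent columns $e_x/\sqrt{m\nu(x)}$ with $x\sim\nu$.

\begin{lemma}\label{lem:amm}
Let $A,B$ be fixed matrices with $N$ rows, and suppose that $\|A_x\|^2\le\mu\nu(x)$ for all $x$ outside a set $X$. Then $\Ex\|\Psi^*B\|_F^2=\|B\|_F^2$ and
\[
\Ex\|A^*(\Psi\Psi^*-I)B\|_F\le\left(\sqrt{\mu/m}+2\|I_XA\|_F\right)\|B\|_F .
\]
\end{lemma}
\begin{proof}
The first claim is immediate. The rows outside $X$ contribute a centered sum with variance at most $\frac1m\sum_{x\notin X}\|A_x\|^2\|B_x\|^2/\nu(x)\le\frac\mu m\|B\|_F^2$. The rows in $X$ contribute at most $\|\Psi^*I_XA\|_F\|\Psi^*B\|_F+\|I_XA\|_F\|B\|_F$. Apply Cauchy--Schwarz and the first claim.
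\end{proof}

For a basis $Z$, not necessarily orthonormal, the \emph{sampled projector} is $\wt P=Z(\Psi^*Z)^+\Psi^*$.

\begin{lemma}\label{lem:proj}
Suppose $\ell_Z\le\mu\nu$, and let $P=P_Z$. Fix a matrix $B$ and $\xi,p\in(0,1)$. With $m=\poly(\mu,1/\xi,1/p)$ samples, with probability $1-p$,
\[
\wt PP=P\qquad\text{and}\qquad\|(\wt P-P)B\|_F\le\xi\|P^\perp B\|_F .
\]
In particular, $\|\wt PB\|_F\le2\|B\|_F$ and $\|(I-\wt P)B\|_F\le(1+\xi)\|P^\perp B\|_F$.
\end{lemma}
\begin{proof}
When $\Psi^*Z$ has full column rank, $\wt P$ does not depend on the basis, so take $Z$ orthonormal. It has at most $\mu$ columns. By Lemma \ref{lem:amm} and Markov's inequality, $\|Z^*\Psi\Psi^*Z-I\|_2\le1/2$ and $\|Z^*\Psi\Psi^*P^\perp B\|_F\le\frac\xi2\|P^\perp B\|_F$. The first bound gives $\wt PP=P$, and then $(\wt P-P)B=Z(Z^*\Psi\Psi^*Z)^{-1}Z^*\Psi\Psi^*P^\perp B$.
\end{proof}

\section{Delocalization of Toeplitz Matrices and Their Residuals}

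In this section we prove Theorem \ref{thm:deloc} and its extension to residuals. For a subspace $V$, define the measure
\begin{equation}\label{eq:nu}
\bar\nu_V=\frac1N+\sum_{i=1}^L\mathcal T_i\,\ell_{V[i]},
\end{equation}
where $\mathcal T_i$ acts on measures by flipping each of the first $i-1$ bits independently with probability $1/4$. Let $\nu_V$ be $\bar\nu_V$ normalized to a distribution. Suppose $V$ is a train of width $r\ge1$. Then $\bar\nu_V$ has mass at most $5rL$, and since $V\subseteq V[1]$,
\begin{equation}\label{eq:dom}
\ell_V\le\bar\nu_V\le5rL\,\nu_V .
\end{equation}
By Fact \ref{fact:tt}, we can sample from $\nu_V$ and compute its marginals.

\begin{theorem}[Delocalization of Residuals]\label{thm:residual}
For every subspace $V$ and every $X\subseteq\Omega$,
\[
\|I_XS_VI_X\|_2\lesssim L^3\,\bar\nu_V(X)^{1/22}\,\|S_V\|_F .
\]
\end{theorem}

The bound involves only the norm of the residual, however large $T$ is on $V$. In Section \ref{sec:test} we construct a test matrix, and in Sections \ref{sec:zero} and \ref{sec:general} we apply it.

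\subsection{A test matrix.}\label{sec:test}

Let $q$ be a distribution on a cube, and write $q(a)$ for the probability of a prefix $a$. Its \emph{biases} are $\alpha_i(x)=\Ex_q[x_i\mid x_1,\dots,x_{i-1}]$, taken to be zero if the prefix has probability zero. Let $\alpha_{\le j}=(\alpha_1,\dots,\alpha_j)$.

\begin{lemma}\label{lem:contract}
Let $q,q'$ be distributions on $\{\pm1\}^j$ with bias vectors $\alpha,\alpha'$. Let $W_{a,a'}$ be the block of a matrix $W$ with row prefix $a$ and column prefix $a'$. If, for all $a,a'\in\{\pm1\}^j$,
\[
\|W_{a,a'}\|_F\le\sqrt{q(a)q'(a')}\,\exp\left(\|\alpha(a)+\alpha'(a')\|^2/16\right),
\]
then $\|\Pi_{\le j}W\|_F\le1$.
\end{lemma}
\begin{proof}
We use induction on $j$; the case $j=0$ is the hypothesis. Let $s=\alpha_1$ and $s'=\alpha_1'$, which are constants. Split $W$ into four blocks $W^{bb'}$ according to the first row bit and the first column bit. The inductive hypothesis, applied to the conditional distributions, gives
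\[
\|\Pi_2\cdots\Pi_jW^{bb'}\|_F\le e^{(s+s')^2/16}c_{bb'},\qquad c_{bb'}=\tfrac12\sqrt{(1+bs)(1+b's')}.
\]
The map $\Pi_1$ keeps the two off-diagonal blocks and replaces both diagonal blocks by their average. Hence $\|\Pi_{\le j}W\|_F^2$ is at most $e^{(s+s')^2/8}$ times
\[
c_{+-}^2+c_{-+}^2+\frac{(c_{++}+c_{--})^2}2=\frac{3-ss'+\sqrt{(1-s^2)(1-s'^2)}}4\le1-\frac{(s+s')^2}8 .
\]
The last step is the AM--GM inequality. Since $e^y(1-y)\le1$, the lemma follows.
\end{proof}

For the rest of this section, $u$ is a unit vector supported on $X$, and $\alpha$ is the bias vector of $q=|u|^2$. The \emph{restriction} of $u$ to a set is obtained by zeroing its other entries.

\begin{lemma}\label{lem:test}
Let $w$ be the restriction of $u$ to a set on which $\|\alpha_{\le j}\|^2\ge\Lambda$, and define
\[
W(x,y)=w(x)\overline{w(y)}\,\exp\left(\langle\alpha_{\le j}(x),\alpha_{\le j}(y)\rangle/8\right).
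\]
Then $W\succeq ww^*$ and $\|\Pi_{\le j}W\|_F\le e^{-\Lambda/8}$.
\end{lemma}
\begin{proof}
Expand the exponential as a power series. The constant term gives $ww^*$, and the other terms are PSD by the Schur product theorem. Next, $\langle\alpha,\alpha'\rangle/8=(\|\alpha+\alpha'\|^2-\|\alpha\|^2-\|\alpha'\|^2)/16$. The part of $w$ with prefix $a$ has squared norm at most $q(a)$. So $e^{\Lambda/8}W$ satisfies the hypothesis of Lemma \ref{lem:contract}, with both distributions equal to the marginal of $q$.
\end{proof}

We also need that a point with small accumulated bias is rarely very likely.

\begin{lemma}\label{lem:ville}
For $t\ge1$, let $\mathcal B$ be the set of $x$ such that $2^jq(x_1,\dots,x_j)>t\exp(\|\alpha_{\le j}(x)\|^2)$ for some $j$. Then $q(\mathcal B)\le1/t$.
\end{lemma}
\begin{proof}
We have $2^jq(x_1,\dots,x_j)=\prod_{i\le j}(1+\alpha_ix_i)$. Under $q$, the conditional mean of $1+\alpha_ix_i$ is $1+\alpha_i^2$. Thus $\prod_{i\le j}(1+\alpha_ix_i)/(1+\alpha_i^2)$ is a nonnegative martingale with mean one. It exceeds $t$ at some time whenever $x\in\mathcal B$, and this has probability at most $1/t$ by the maximal inequality.
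\end{proof}

\subsection{The Toeplitz case.}\label{sec:zero}

\begin{proof}[Proof of Theorem \ref{thm:deloc}]
Assume $X$ is nonempty. Define $\Lambda$ by $|X|/N=e^{-5\Lambda/4}$, and let $t=e^{\Lambda/8}$. Write $u=u'+u''+w$. Here $u'$ is the restriction to $\mathcal B$, $u''$ is the restriction to the other points with $\|\alpha_{\le L}\|^2<\Lambda$, and $w$ is the rest. Then $\|u'\|^2\le e^{-\Lambda/8}$ and $\|u''\|^2\le|X|\,te^\Lambda/N=e^{-\Lambda/8}$. By Lemma \ref{lem:test} with $j=L$,
\[
w^*Tw\le\langle T,W\rangle=\langle T,\Pi_{\le L}W\rangle\le e^{-\Lambda/8}\|T\|_F .
\]
The triangle inequality for $\|T^{1/2}\cdot\|$ now gives $u^*Tu\le9e^{-\Lambda/8}\|T\|_F$, which is the claim.
\end{proof}

\subsection{General residuals.}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:residual}]
Write $S=S_V$ and $\beta=\bar\nu_V(X)$. We may assume $0<\beta<1$. Define $\Lambda$ by $\beta=e^{-11\Lambda/4}$, so that $\beta^{1/22}=e^{-\Lambda/8}$, and let $t=e^{\Lambda/8}$.

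Decompose $u=u'+u''+\sum_{j=1}^Lw_j$, with $u'$ and $u''$ defined as in the previous proof. The vector $w_j$ is the restriction to the points outside $\mathcal B$ at which $\|\alpha_{\le j}\|^2$ first reaches $\Lambda$ at index $j$. Since $|X|/N\le\beta$, both $u'$ and $u''$ have squared norm at most $e^{-\Lambda/8}$. By the triangle inequality for $\|S^{1/2}\cdot\|$, it suffices to show for each $w=w_j$ that
\begin{equation}\label{eq:goal}
w^*Sw\lesssim Le^{-\Lambda/8}\|S\|_F .
\end{equation}

Let $W$ be the matrix of Lemma \ref{lem:test}. Put $\Delta_i=(I-\Pi_i)S$ and $Y_i=\Pi_{\le i-1}W$. Telescoping gives
\begin{equation}\label{eq:tele}
w^*Sw\le\langle S,W\rangle=\langle S,\Pi_{\le j}W\rangle+\sum_{i\le j}\langle\Delta_i,Y_i\rangle .
\end{equation}
The first term is at most $e^{-\Lambda/8}\|S\|_F$. We bound the others in two steps.

\smallskip\noindent\textbf{The defect lies along $V[i]$.}
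We have $S=T-P_VT-P_V^\perp TP_V$ and $(I-\Pi_i)T=0$. By \eqref{eq:pi}, if a matrix has its columns in $V$, then its image under $I-\Pi_i$ has its columns in $V[i]$. The same holds for adjoints. So, with $P=P_{V[i]}$, we have $P^\perp\Delta_iP^\perp=0$. Since $\|\Delta_i\|_F\le\|S\|_F$ and $Y_i$ is Hermitian,
\begin{equation}\label{eq:defect}
|\langle\Delta_i,Y_i\rangle|\le2\|S\|_F\|PY_i\|_F .
\end{equation}

\smallskip\noindent\textbf{The test matrix avoids $V[i]$.}
Write points as $(b,s)$ with $b\in\{\pm1\}^{i-1}$. Given two prefixes $b,b'$, let $\sigma$ be a random sign vector that is uniform where they agree and equal to $1$ elsewhere. With products taken coordinatewise,
\[
Y_i\big((b,s),(b',s')\big)=\Ex_\sigma W\big((\sigma b,s),(\sigma b',s')\big).
\]
On the support of $w$ we have $\|\alpha_{\le j}\|^2\le\Lambda+1$. This has two consequences. First, $|W(x,y)|\le g\,|w(x)||w(y)|$ with $g=e^{(\Lambda+1)/8}$. Second, as the support avoids $\mathcal B$, every slice satisfies $\|w(a,\cdot)\|^2\le h2^{-(i-1)}$ with $h=te^{\Lambda+1}$.

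Let $\ell=\ell_{V[i]}$. Every vector $v$ satisfies $\|Pv\|\le\sum_x\sqrt{\ell(x)}\,|v(x)|$. Let $Y_{i,b'}$ consist of the columns of $Y_i$ with prefix $b'$. By the triangle inequality, and then Cauchy--Schwarz in $s$,
\begin{align*}
\|PY_{i,b'}\|_F&\le g\sum_b\Ex_\sigma\Big[\|w(\sigma b',\cdot)\|\sum_s\sqrt{\ell(b,s)}\,|w(\sigma b,s)|\Big]\\
&\le gh\,2^{-(i-1)}\sum_b\Ex_\sigma\Big(\sum_s\ell(b,s)\,\mathbf 1_X(\sigma b,s)\Big)^{1/2}.
\end{align*}
Square this, apply Cauchy--Schwarz in $b$ and $\sigma$, and sum over $b'$. With $b'$ uniformly random, we get
\[
\|PY_i\|_F^2\le g^2h^2\sum_{b,s}\ell(b,s)\,\Ex_{b'}\Ex_\sigma\mathbf 1_X(\sigma b,s).
\]
For fixed $b$ and uniform $b'$, the coordinates of $\sigma$ are independent and equal $-1$ with probability $1/4$. The sum is therefore $(\mathcal T_i\ell)(X)\le\beta$. Hence $\|PY_i\|_F\le gh\sqrt\beta\lesssim e^{5\Lambda/4-11\Lambda/8}=e^{-\Lambda/8}$. Together with \eqref{eq:tele} and \eqref{eq:defect}, this proves \eqref{eq:goal}.
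\end{proof}

\section{Sublinear Time Algorithms for Multilevel Toeplitz Matrices}

We now prove Theorems \ref{thm:main} and \ref{thm:eig}. Section \ref{sec:width} shows that trains of small width suffice. Section \ref{sec:prims} gives two sampling primitives, which Section \ref{sec:refine} combines to halve the residual. Section \ref{sec:final} completes the proofs. From now on,
\[
r=\lceil k^2\ln(N/\delta)\rceil .
\]

\subsection{Approximation by Narrow Trains.}\label{sec:width}

\begin{lemma}\label{lem:width}
For each $j\le L$ there is a $j$-projector $Q_j$ of rank at most $r$ with $\tr(Q_j^\perp T_k)\le2\sqrt k\,\tau_k+\delta$. In particular, $\|Q_j^\perp TQ_j^\perp\|_2\le3\sqrt k\,\tau$.
\end{lemma}
\begin{proof}
Let $A^\pt$ denote $A$ with the first $j$ bits of its row and column indices exchanged. This preserves the Frobenius norm. Exchanging two unequal bits is the same as flipping both, and flipping two equal bits does not change $T$. Hence $T^\pt=JTJ$ with $J=J_1\cdots J_j$. It follows that $T_k^\pt$ is within $2\tau_k$ of the rank-$k$ matrix $JT_kJ$ in Frobenius norm.

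Let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of $\tr_{>j}T_k$, padded with zeros, and let $t_s=\sum_{i>s}\sigma_i$. Let $Q$ project onto the top $s$ eigenvectors, and put $A=Q^\perp T_kQ^\perp$. Then $\tr A=t_s$, and $A^\pt=\overline Q^\perp T_k^\pt\overline Q^\perp$ is also within $2\tau_k$ of rank $k$.

Write $A=\sum_{i\le k}v_iv_i^*$. Reshape a vector $v$ into a matrix with $2^j$ rows, and let $s_a$ be its singular values. The nonzero eigenvalues of $(vv^*)^\pt$ are among the numbers $\pm s_as_b$, so $\|(vv^*)^\pt\|_2\le\|\tr_{>j}vv^*\|_2$. Since $\tr_{>j}v_iv_i^*\preceq\tr_{>j}A\preceq\sigma_{s+1}I$, we get $\|A^\pt\|_2\le k\sigma_{s+1}$. Therefore
\[
t_s\le\sqrt k\,\|A\|_F\le\sqrt k\left(\sqrt k\,\|A^\pt\|_2+2\tau_k\right)\le k^2(t_s-t_{s+1})+2\sqrt k\,\tau_k .
\]
That is, $t_{s+1}-2\sqrt k\tau_k\le(1-k^{-2})(t_s-2\sqrt k\tau_k)$. As $t_0\le N$, we conclude that $t_r\le2\sqrt k\tau_k+\delta$. The last claim follows from $\|T-T_k\|_2\le\tau_k$.
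\end{proof}

To find a train we use the rounding procedure of \cite{Ose11}, allowing inexact Gram matrices. The procedure $\textsc{Sweep}(F,\rho,\kappa)$ takes a matrix $F$ with $N$ rows and starts from $V^0=\C$. For $j=1,\dots,L$, let $B$ be the basis of $V^{j-1}\otimes\C^2$. It computes a Hermitian matrix within spectral distance $\kappa$ of $B^*(\tr_{>j}FF^*)B$. It then lets $V^j$ be spanned by the top $\rho$ eigenvectors of this matrix, or by all of them if there are fewer.

\begin{lemma}\label{lem:sweep}
Let $V=\textsc{Sweep}(F,\rho,\kappa)$, and for each $j$ let $Q_j$ be any $j$-projector of rank at most $s$.
\begin{enumerate}
\item If $\kappa=0$ and $s\le\rho$, then $\|P_V^\perp F\|_F^2\le\sum_j\|Q_j^\perp F\|_F^2$.
\item For every matrix $C$ with $\|C\|_2\le2$,
\[
\|P_V^\perp FC\|_F^2\le4Ls\left(\|F\|_F^2/\rho+2\kappa\right)+\sum_j\|Q_j^\perp FC\|_F^2 .
\]
\end{enumerate}
Suppose we have row access to $F$, and $\|F_x\|^2\le\mu\eta^2\nu(x)$ for all $x$, where $\nu=\nu_{V'}$ for a train $V'$. Then the procedure can be run with failure probability $p$ in time polynomial in $L$, $\rho$, $\mu$, $\eta^2/\kappa$, $1/p$, the width of $V'$, and the cost of a row.
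\end{lemma}
\begin{proof}
Let $R_j$ be the $j$-projector onto the directions discarded at step $j$. These projectors are mutually orthogonal and sum to $P_V^\perp$.

For the first claim, $\|R_jF\|_F^2$ is the sum of all but the top $\rho$ eigenvalues of a compression of $\tr_{>j}FF^*$. By interlacing it is at most the same sum for $\tr_{>j}FF^*$, which is at most $\|Q_j^\perp F\|_F^2$.

For the second claim, $\|R_j(\tr_{>j}FF^*)R_j\|_2\le\|F\|_F^2/\rho+2\kappa$, and $FCC^*F^*\preceq4FF^*$. Reshape $R_jFC$ into a matrix with $2^j$ rows. Its squared spectral norm is at most $4(\|F\|_F^2/\rho+2\kappa)$. It is within $\|Q_j^\perp FC\|_F$ of the reshaped $R_jQ_jFC$, which has rank at most $s$. Bound its top $s$ singular values by the first fact and the others by the second.

It remains to estimate the Gram matrix. For columns $v,v'$ of $B$, draw prefixes $a\sim|v|^2$ and $a'\sim|v'|^2$, and a suffix $y$ from the marginal of $\nu$, independently. Then
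\[
\frac{F_{(a,y)}F_{(a',y)}^*}{\nu(y)\,v(a)\,\overline{v'(a')}}
\]
has mean $v^*(\tr_{>j}FF^*)v'$. Its second moment is at most $\sum_y\nu(y)^{-1}\big(\sum_a\|F_{(a,y)}\|^2\big)^2\le\mu^2\eta^4$. Average enough copies to estimate each entry within $\kappa/(2\rho)$, and take the Hermitian part.
\end{proof}

\subsection{Two Sampling Primitives.}\label{sec:prims}

The first primitive finds the large eigenvectors of a residual. It is the only place where Theorem \ref{thm:residual} is used.

\begin{lemma}[Residual sketch]\label{lem:sketch}
Given a train $V$ of width $r$, a number $\eta>0$, and $\xi,p\in(0,1)$, in time $\poly(r,L,1/\xi,1/p)$ we can obtain row access to a matrix $G$ with
\[
\|G_x\|^2\le\mu\eta^2\nu_V(x)\quad\text{for all }x,\qquad\mu=\poly(r,L,1/\xi,1/p).
\]
Suppose $\|S_V\|_F\le\eta$, and let $U\Sigma U^*$ be the part of the eigendecomposition of $S_V$ with eigenvalues at least $\xi\eta$. Then with probability $1-p$ there is a matrix $C$ with at most $\xi^{-2}$ columns and $\|C\|_2\le2$ such that
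\begin{equation}\label{eq:sketch}
\|GC-U\Sigma\|_F\lesssim\xi\eta+\|E\|_F/\sqrt p .
\end{equation}
In that case, for every subspace $Z\supseteq V$ and every $K\ge1$,
\begin{equation}\label{eq:enlarge}
\|S_Z\|_{(K)}\lesssim\sqrt K\,\xi\eta+\|E\|_F/\sqrt p+\|P_Z^\perp GC\|_F .
\end{equation}
\end{lemma}
\begin{proof}
Write $S=S_V$, $P=P_V$ and $\nu=\nu_V$. Draw a sampling matrix $\Psi$ for $\nu$, and an independent sampled projector $\wt P$ onto $V$. Set
\[
\wt V=\Psi^*V,\qquad Y=\Psi(I-\wt V\wt V^+),\qquad G^0=(I-\wt P)MY .
\]
Let $G$ be $G^0$ with every row that violates the stated bound replaced by zero. The matrices $Y$ and $\wt P^*$ have polynomially many nonzero rows, so we have row access to $G$.

If $\|E\|_F>\eta$, then $C=0$ satisfies \eqref{eq:sketch}, so assume $\|E\|_F\le\eta$. The matrix $U$ has at most $\xi^{-2}$ columns, all orthogonal to $V$, and $S\succeq\xi\eta\,UU^*$. Let $A=[V,U]$. By Theorem \ref{thm:residual} and \eqref{eq:dom}, every set $X$ satisfies
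\begin{equation}\label{eq:hidden}
\|I_XA\|_F^2\lesssim rL\,\nu(X)+\xi^{-3}L^3\big(rL\,\nu(X)\big)^{1/22}.
\end{equation}
The rows with $\|A_x\|^2>\mu_0\nu(x)$ have $\nu$-measure at most $(r+\xi^{-2})/\mu_0$. So a polynomial $\mu_0$ makes their contribution to $\|A\|_F$ as small an inverse polynomial as we wish.

Let $\xi'=\xi\sqrt p/2$. Lemmas \ref{lem:amm} and \ref{lem:proj} and Markov's inequality now show that, with polynomially many samples, the following all hold with probability $1-p$:
\begin{gather*}
\|S\Psi\|_F\lesssim\eta/\sqrt p,\qquad\|E\Psi\|_F\lesssim\|E\|_F/\sqrt p,\qquad\|(\wt P-P)MY\|_F\le\xi'\|P^\perp MY\|_F,\\
\|A^*\Psi\Psi^*A-I\|_F\le\xi',\qquad\|S(\Psi\Psi^*-I)U\|_F\le\xi'\eta .
\end{gather*}

Since $V^*Y=0$, we have $P^\perp TY=SY$, and so
\[
G^0=SY+P^\perp EY-(\wt P-P)MY .
\]
As $Y$ is $\Psi$ times an orthogonal projector, this gives $\|G^0\|_F\lesssim\eta/\sqrt p$ and $\|G^0-SY\|_F\lesssim\xi\eta+\|E\|_F/\sqrt p$.

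Take $C=\Psi^*U$. Then $\|C\|_2\le2$, $\|\wt V^+\|_2\le2$, and $\|V^*\Psi\Psi^*U\|_2\le\xi'$. Also
\[
SYC=S\Psi\Psi^*U-S\Psi(\wt V^+)^*\,V^*\Psi\Psi^*U,
\]
which is within $O(\xi\eta)$ of $SU=U\Sigma$. This proves \eqref{eq:sketch} for $G^0$.

The set $X$ of zeroed rows has $\nu(X)\le\|G^0\|_F^2/(\mu\eta^2)\lesssim1/(p\mu)$. The bound \eqref{eq:hidden} holds for all sets at once, so a polynomial $\mu$ gives $\|I_XU\Sigma\|_F\le\xi\eta$. Since $GC-U\Sigma=(I-I_X)(G^0C-U\Sigma)-I_XU\Sigma$, we obtain \eqref{eq:sketch}.

Finally, $S_Z=P_Z^\perp SP_Z^\perp$ and $\|S-U\Sigma U^*\|_2\le\xi\eta$. Thus $\|S_Z\|_{(K)}\le\sqrt K\xi\eta+\|P_Z^\perp U\Sigma\|_F$, and \eqref{eq:enlarge} follows.
\end{proof}

The second primitive approximates $T$ in the Loewner order, given a subspace with a small residual. It uses independent samples for rows and columns, because a common sample would pick up the diagonal of $T$.

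\begin{lemma}[Spectral sandwich]\label{lem:sandwich}
Suppose $\ell_Z\le\mu\nu$, and let $\eps\in(0,1/2]$ and $\xi,p\in(0,1)$. Let $\wt P_1,\wt P_2$ be independent sampled projectors onto $Z$ with $\poly(\mu,1/\xi,1/p)$ samples, and let $H$ be the Hermitian part of $\wt P_1M\wt P_2^*$. With probability $1-p$ there is a PSD matrix $\Theta$ with
\[
(1-\eps)T-\Theta\preceq H\preceq(1+\eps)T+\Theta
\]
such that, for every $K\ge1$,
\[
\|\Theta\|_{(K)}\lesssim\left(\|S_Z\|_{(K)}+\xi\|S_Z\|_F\right)/\eps+\|E\|_F .
\]
\end{lemma}
Note that $H=ZBZ^*$ for a Hermitian matrix $B$ computable from the sampled entries of $M$ and the sampled rows of $Z$.
\begin{proof}
Let $P=P_Z$, $\Phi=T^{1/2}$ and $D_i=\wt P_i-P$. We apply Lemma \ref{lem:proj} a constant number of times with accuracy $\xi'=\xi/\mu$, conditioning on one sample when using the other. In particular, $D_i=D_iP^\perp$. Let $Q$ project onto the column space of $\Phi P$, which has dimension at most $\mu$, and put $F_i=D_i\Phi Q$. Then
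\[
\wt P_1M\wt P_2^*=PTP+F_1(P\Phi)^*+(P\Phi)F_2^*+D_1S_ZD_2^*+\wt P_1E\wt P_2^* .
\]
The last two terms together have Frobenius norm at most $\xi\|S_Z\|_F+4\|E\|_F$. Let $\Theta_0$ be the matrix absolute value of their Hermitian part. Also
\[
\|F_i\|_F^2\le\xi'^2\|P^\perp\Phi Q\|_F^2\le\xi'^2\mu\|S_Z\|_2\le\xi\|S_Z\|_F .
\]
Let $F=(F_1+F_2)/2$. By \eqref{eq:young},
\[
\pm(H-PTP)\preceq\tfrac\eps4PTP+\tfrac4\eps FF^*+\Theta_0 .
\]
Applying \eqref{eq:young} to $\Phi=P\Phi+P^\perp\Phi$ shows that each of $T$ and $PTP$ is at most $1+\eps/4$ times the other, plus $(1+4/\eps)S_Z$. So we may take $\Theta=O(1/\eps)(S_Z+FF^*)+\Theta_0$.
\end{proof}

\subsection{Halving the Residual.}\label{sec:refine}

\begin{lemma}\label{lem:refine}
For $p\in(0,1)$ there is a threshold $\Gamma=\poly(k,L,1/p)>1$ and a procedure $\textsc{Refine}(V,\eta)$ with the following properties. Given a train $V$ of width $r$, it runs in time $\poly(k,r,L,1/p)$ and returns a train $V'$ of width $r$. If $\|S_V\|_F\le\eta$ and $\eta\ge\Gamma\tau$, then $\|S_{V'}\|_F\le\eta/2$ with probability $1-3p$.
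\end{lemma}
\begin{proof}
Let $\xi=c(kL)^{-3/2}$ for a small absolute constant $c$, and let $\Gamma=k/(\xi^2p)$. The procedure is as follows.
\begin{enumerate}
\item Compute $G$ by Lemma \ref{lem:sketch}, with row bound $\mu\eta^2\nu_V$.
\item Let $Z=V+\textsc{Sweep}(G,\lceil\mu r/\xi^2\rceil,\xi^2\eta^2/r)$.
\item Compute $H$ by Lemma \ref{lem:sandwich}, with $\nu=\nu_Z$ and $\eps=1/2$.
\item Let $FF^*$ be the part of $H$ given by its $k$ largest positive eigenvalues, or by all of them if there are fewer. Return $V'=\textsc{Sweep}(F,r,0)$.
\end{enumerate}
The columns of $F$ lie in the train $Z$, so the last step can be done exactly by Fact \ref{fact:tt}. Condition on the success of the first three steps. Our choice of $\Gamma$ makes each of $k^{1/4}\sqrt{\tau\eta}$, $\sqrt k\,\tau$ and $\tau/\sqrt p$ at most $\xi\eta$.

\smallskip\noindent\textbf{The enlarged subspace has a small residual.}
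Let $Q_j$ be as in Lemma \ref{lem:width}. Let $Q'_j$ project onto the sum of its range and $V^j$, so that $Q'_j$ has rank at most $2r$ and ${Q'_j}^\perp P_V=0$. Then
\[
\|{Q'_j}^\perp U\Sigma\|_F\le\|{Q'_j}^\perp TP_V^\perp\|_F\le\|{Q'_j}^\perp T_k^{1/2}\|_F\,\|T_k^{1/2}P_V^\perp\|_2+\tau_k\lesssim k^{1/4}\sqrt{\tau\eta}+\tau\lesssim\xi\eta .
\]
By \eqref{eq:sketch}, also $\|{Q'_j}^\perp GC\|_F\lesssim\xi\eta$. Since $\|G\|_F^2\le\mu\eta^2$, the second part of Lemma \ref{lem:sweep} gives $\|P_Z^\perp GC\|_F\lesssim\sqrt L\,\xi\eta$. By \eqref{eq:enlarge} with $K=1$, we get $\|S_Z\|_2\lesssim\sqrt L\,\xi\eta$. Moreover, $\|S_Z\|_F\le\eta$. So Lemma \ref{lem:sandwich} gives
\[
\tfrac12T-\theta I\preceq H\preceq\tfrac32T+\theta I,\qquad\theta\lesssim\sqrt L\,\xi\eta .
\]

\smallskip\noindent\textbf{Compression loses a fixed polynomial factor.}
The last display implies $H\succeq-\theta I$ and $\lambda_{k+1}(H)\le\frac32\tau+\theta$. Therefore
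\[
FF^*\preceq\tfrac32T+2\theta I\qquad\text{and}\qquad T\preceq2FF^*+(3\tau+4\theta)I .
\]
As $F$ has at most $k$ columns, the first inequality and Lemma \ref{lem:width} give $\|Q_j^\perp F\|_F^2\lesssim k(\sqrt k\tau+\theta)\lesssim k\sqrt L\,\xi\eta$. By the first part of Lemma \ref{lem:sweep}, $\|P_{V'}^\perp F\|_F^2\lesssim kL^{3/2}\xi\eta$. The second inequality then gives $\|S_{V'}\|_2\lesssim kL^{3/2}\xi\eta$. By \eqref{eq:opfrob}, $\|S_{V'}\|_F\lesssim(kL)^{3/2}\xi\eta=c\eta$, which is at most $\eta/2$ for small $c$.
\end{proof}

\subsection{Low-Rank Approximation and Eigenvalue Estimation.}\label{sec:final}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:eig}]
We may assume $\eps\le1/2$. It suffices to prove both bounds with $O(\eps)$ in place of $\eps$ and $O(\eps\delta)$ in place of $\delta$, and then rescale $\eps$. Below, ``polynomial'' means $\poly(k,\log(N/\delta),1/\eps)$. Each of the five randomized stages is run with failure probability $0.01$.

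\smallskip\noindent\textbf{A coarse subspace.}
Let $t_{\max}=\lceil\log_2(N/\delta)\rceil$ and $\eta_t=2^{-t}N$. Start with $V_0=\{0\}$, and set $V_{t+1}=\textsc{Refine}(V_t,\eta_t)$ for $t<t_{\max}$, using $p=1/(300\,t_{\max})$. Let $t^*$ be the first index with $\eta_{t^*}<\Gamma\tau$. It exists because $\eta_{t_{\max}}\le\delta\le\tau$. Since $\|T\|_F\le\eta_0$, induction and Lemma \ref{lem:refine} give
\[
\|S_{V_{t^*}}\|_F\le\eta_{t^*}<\Gamma\tau .
\]
The algorithm does not know $t^*$, so it uses every $V_t$ in what follows.

\smallskip\noindent\textbf{A fine subspace.}
Let $K=k+\lceil k/\eps\rceil$ and $\xi=\eps^2/(\Gamma\sqrt K)$. For every $t$, compute $G_t$ by Lemma \ref{lem:sketch} from $V_t$, $\eta_t$ and $\xi$, with $p=0.01$. We need only the call for $t^*$ to succeed. Let $\wh G$ be the concatenation of the matrices $G_t/\eta_t$, let $V=\sum_tV_t$, and let $\nu$ be the average of $\nu_V$ and all the $\nu_{V_t}$. The squared row norms of $V$ and $\wh G$ are at most a polynomial times $\nu$.

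We next orthonormalize approximately. Let $\kappa=\xi^2$. By Lemma \ref{lem:amm}, we can estimate $V^*\wh G$ by a matrix $\wh A$ with spectral error at most $\eps\kappa^2/10$. Put $F=\wh G-V\wh A$, and estimate $F^*F$ by a Hermitian matrix to the same accuracy. Let $C_0$ consist of the eigenvectors of this estimate with eigenvalue at least $\kappa^2$, each divided by the square root of its eigenvalue. Set $Z=[V,FC_0]$. Then we have row access to $Z$, and $\|C_0\|_2\le1/\kappa$ gives
\[
\|Z^*Z-I\|_2\le\eps .
\]
The leverage scores of $Z$ are at most a polynomial times $\nu$. On the discarded eigenvectors $F$ has norm at most $2\kappa$, so $\|P_Z^\perp\wh G\|_2\le2\kappa$.

The matrix $C$ of Lemma \ref{lem:sketch} has $\|C\|_F\le2/\xi$, so $\|P_Z^\perp G_{t^*}C\|_F\le4\xi\eta_{t^*}$. As $Z$ contains $V_{t^*}$, \eqref{eq:enlarge} yields
\[
\|S_Z\|_{(K)}\lesssim\eps^2\tau+\|E\|_F,\qquad\text{and also}\qquad\xi\|S_Z\|_F\le\eps^2\tau .
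\]
Now Lemma \ref{lem:sandwich} gives $H=ZBZ^*$ with
\begin{equation}\label{eq:final}
(1-\eps)T-\Theta\preceq H\preceq(1+\eps)T+\Theta,\qquad\zeta:=\|\Theta\|_{(K)}\lesssim\eps\tau_k+\eps\delta+\|E\|_F/\eps .
\end{equation}

\smallskip\noindent\textbf{Eigenvalues.}
Let $\wh\lambda_1\ge\wh\lambda_2\ge\cdots$ be the positive eigenvalues of $B$, padded with zeros. Since $\|Z^*Z-I\|_2\le\eps$, the min-max principle gives $\max\{\lambda_i(H),0\}=(1\pm\eps)\wh\lambda_i$. By \eqref{eq:final} and Weyl's inequality, $|\wh\lambda_i-\lambda_i|\lesssim\eps\lambda_i+\zeta$. This proves Theorem \ref{thm:eig}.

\smallskip\noindent\textbf{A subspace of dimension $k$.}
Let $Y$ be $Z$ times the top $k$ eigenvectors of $B$, or all of them if there are fewer. Let $B'$ be the positive part of what remains of $B$, so that its eigenvalues are $\wh\lambda_{k+1},\wh\lambda_{k+2},\dots$. By \eqref{eq:final},
\[
(1-\eps)S_Y\preceq P_Y^\perp(ZB'Z^*+\Theta)P_Y^\perp .
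\]
Let $a^2=\sum_{i=k+1}^{k+K}\lambda_i^2$. We have $(1-\eps)\wh\lambda_i\le\lambda_i((1+\eps)T+\Theta)$, so Lidskii's theorem gives $(1-\eps)\|B'\|_{(K)}\le(1+\eps)a+\zeta$. Hence
\[
\|S_Y\|_{(K)}\le(1+O(\eps))a+O(\zeta).
\]
For the other eigenvalues, interlacing gives $\lambda_i(S_Y)\le\lambda_i$. Also $\lambda_{K+1}^2\le\tau_k^2/(K-k)\le\eps\tau_k^2/k$. Thus
\[
\sum_{i>K}\lambda_i(S_Y)^2\le k\lambda_{K+1}^2+\sum_{i>K+k}\lambda_i^2\le(1+\eps)\tau_k^2-a^2 .
\]
Combining the two bounds, $\|S_Y\|_F\le(1+O(\eps))\tau_k+O(\zeta)$.

\smallskip\noindent\textbf{The output.}
Since $\ell_Y\le\ell_Z$, we can draw independent sampled projectors $\wt P_3,\wt P_4$ onto $Y$ from $\nu$, with accuracy $\eps$ in Lemma \ref{lem:proj}. Let $\Psi_3,\Psi_4$ be their sampling matrices, and return
\[
\wt T=\wt P_3M+(I-\wt P_3)M\wt P_4^* .
\]
This equals $A_1A_2^*$, where
\[
A_1=\Big[\,Y,\ (I-\wt P_3)M\Psi_4\big((\Psi_4^*Y)^+\big)^*\Big],\qquad A_2=\Big[\,M^*\Psi_3\big((\Psi_3^*Y)^+\big)^*,\ Y\Big].
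\]
Each factor has at most $2k$ columns. A row of either is computed from polynomially many entries of $M$ and rows of $Y$. Finally,
\[
T-\wt T=(I-\wt P_3)T(I-\wt P_4)^*+(I-\wt P_3)E(I-\wt P_4)^*-E .
\]
Applying Lemma \ref{lem:proj} on each side in turn gives
\[
\|T-\wt T\|_F\le(1+\eps)^2\|S_Y\|_F+O(\|E\|_F)\le(1+O(\eps))\tau_k+O(\|E\|_F/\eps)+O(\eps\delta).
\]
The total failure probability is at most $0.05$. All widths and sample sizes are polynomial and fixed in advance. This proves Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{ELMM20}\small
\bibitem[BCW20]{BCW20} A.~Bakshi, N.~Chepurko, and D.~P.~Woodruff. Robust and sample optimal algorithms for PSD low rank approximation. In \emph{FOCS}, 2020.
\bibitem[Bha97]{Bha97} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem[BKM+21]{BKM21} K.~Bringmann, M.~Kapralov, M.~Makarov, V.~Nakos, A.~Yagudin, and A.~Zandieh. Traversing the FFT computation tree for dimension-independent sparse Fourier transforms. arXiv:2107.07347, 2021.
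\bibitem[Bon70]{Bon70} A.~Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier}, 20(2), 1970.
\bibitem[CPF+10]{CPF10} M.~Cramer, M.~B.~Plenio, S.~T.~Flammia, et al. Efficient quantum state tomography. \emph{Nature Communications}, 1:149, 2010.
\bibitem[DKM06]{DKM06} P.~Drineas, R.~Kannan, and M.~W.~Mahoney. Fast Monte Carlo algorithms for matrices I: Approximating matrix multiplication. \emph{SIAM J. Comput.}, 36(1), 2006.
\bibitem[ELMM20]{ELMM20} Y.~C.~Eldar, J.~Li, C.~Musco, and C.~Musco. Sample efficient Toeplitz covariance estimation. In \emph{SODA}, 2020.
\bibitem[FKV04]{FKV04} A.~Frieze, R.~Kannan, and S.~Vempala. Fast Monte-Carlo algorithms for finding low-rank approximations. \emph{J. ACM}, 51(6), 2004.
\bibitem[HM13]{HM13} A.~W.~Harrow and A.~Montanaro. Testing product states, quantum Merlin-Arthur games and tensor optimization. \emph{J. ACM}, 60(1), 2013.
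\bibitem[HOL22]{HOL22} S.~Hayakawa, H.~Oberhauser, and T.~Lyons. Hypercontractivity meets random convex hulls: Analysis of randomized multivariate cubatures. arXiv:2210.05787, 2022.
\bibitem[Kho11]{Kho11} B.~N.~Khoromskij. $O(d\log N)$-quantics approximation of $N$-$d$ tensors in high-dimensional numerical modeling. \emph{Constr. Approx.}, 34, 2011.
\bibitem[KLM+23]{KLM23} M.~Kapralov, H.~Lawrence, M.~Makarov, C.~Musco, and K.~Sheth. Toeplitz low-rank approximation with sublinear query complexity. In \emph{SODA}, 2023.
\bibitem[KM93]{KM93} E.~Kushilevitz and Y.~Mansour. Learning decision trees using the Fourier spectrum. \emph{SIAM J. Comput.}, 22(6), 1993.
\bibitem[KMS25]{KMS25} M.~Kapralov, C.~Musco, and K.~Sheth. Sublinear time low-rank approximation of Hankel matrices. arXiv:2511.21418, 2025.
\bibitem[KVZ19]{KVZ19} M.~Kapralov, A.~Velingker, and A.~Zandieh. Dimension-independent sparse Fourier transform. In \emph{SODA}, 2019.
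\bibitem[MBM22]{MBM22} O.~A.~Malik, V.~Bharadwaj, and R.~Murray. Sampling-based decomposition algorithms for arbitrary tensor networks. arXiv:2210.03828, 2022.
\bibitem[MS24]{MS24} C.~Musco and K.~Sheth. Sublinear time low-rank approximation of Toeplitz matrices. In \emph{SODA}, 2024.
\bibitem[MW17]{MW17} C.~Musco and D.~P.~Woodruff. Sublinear time low-rank approximation of positive semidefinite matrices. In \emph{FOCS}, 2017.
\bibitem[Ose11]{Ose11} I.~V.~Oseledets. Tensor-train decomposition. \emph{SIAM J. Sci. Comput.}, 33(5), 2011.
\bibitem[OT10]{OT10} I.~Oseledets and E.~Tyrtyshnikov. TT-cross approximation for multidimensional arrays. \emph{Linear Algebra Appl.}, 432, 2010.
\bibitem[Per96]{Per96} A.~Peres. Separability criterion for density matrices. \emph{Phys. Rev. Lett.}, 77, 1996.
\bibitem[Rud63]{Rud63} W.~Rudin. The extension problem for positive-definite functions. \emph{Illinois J. Math.}, 7, 1963.
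\bibitem[Sar06]{Sar06} T.~Sarl\'os. Improved approximation algorithms for large matrices via random projections. In \emph{FOCS}, 2006.
\bibitem[WN26]{WN26} N.~Wildt and W.~Nowak. Fast Karhunen--Lo\`eve expansions via FFT-accelerated Toeplitz operators. arXiv:2609.26459, 2026.
\bibitem[WZ20]{WZ20} D.~P.~Woodruff and A.~Zandieh. Near input sparsity time kernel embeddings via adaptive sampling. In \emph{ICML}, 2020.
\bibitem[YXS16]{YXS16} Z.~Yang, L.~Xie, and P.~Stoica. Vandermonde decomposition of multilevel Toeplitz matrices with application to multidimensional super-resolution. \emph{IEEE Trans. Inform. Theory}, 62(6), 2016.
\end{thebibliography}

\end{document}
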